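\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\def\R{{\mathbb{R}^d}}
\def\Z{{\mathbb{Z}^d}}
\def\TT{{\mathbb{T}}}
\def\BB{{\mathbb{B}}}
\def\KK{{\mathbb{K}}}
\def\bump{{\mathcal{C}^{\infty}_{\rm c}}}
\def\cS{{\mathcal{S}}}
\def\d{{\rm d}}
\def\e{{\rm e}}
\def\j{{\rm j}}
\def\bx{{\boldsymbol{x}}}
\def\by{{\boldsymbol{y}}}
\def\bz{{\boldsymbol{z}}}
\def\bt{{\boldsymbol{t}}}
\def\bk{{\boldsymbol{k}}}
\def\bn{{\boldsymbol{n}}}
\def\bl{{\boldsymbol{\ell}}}
\def\bomega{{\boldsymbol{\omega}}}
\def\bxi{{\boldsymbol{\xi}}}
\def\zv{{\boldsymbol{0}}}
\def\Ph{{P_{\varphi,h}}}
\def\Ih{{I_{\varphi,h}}}
\def\dual{{\varphi_{\rm d}}}
\newcommand{\ip}[2]{\langle {#1},{#2}\rangle}
\newcommand{\w}[2]{\langle {#1}\rangle^{#2}}
\newcommand{\norm}[1]{\left\|{#1}\right\|}
\newcommand{\wn}[1]{\left\|{#1}\right\|_{p,-\alpha}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
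\newtheorem{lem}{Lemma}

\title{Sharp Conditions for the Approximation of Non-Decaying Signals From Shift-Invariant Subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nguyen and Unser proved that projection and interpolation with step $h$ approximate $d$-dimensional signals of growth order $\alpha$ with a weighted-$L_p$ error $O(h^L)$. Their kernel satisfies the Strang-Fix conditions of order $L$ and has $L+\alpha$ moments in a hybrid norm, and their interpolation bound uses more than $L+d/p$ derivatives of the signal. We replace these hypotheses with necessary and sufficient ones, for all $d$, $L$, $\alpha\geq0$, and $1\leq p\leq\infty$. The exact number of moments that guarantees the rate $O(h^L)$ is $\max(L,\alpha)$. If the error is to be bounded by the highest derivatives alone, it is $L+\alpha-\min(L,\alpha,d/p)$, with explicit logarithmic corrections in the critical cases. We also find the exact local integrability required of the kernel and the exact smoothness required for interpolation, endpoints included. The optimal decay is obtained for fractional orders of approximation as well.

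\medskip
\noindent\emph{Keywords:} Strang-Fix conditions, shift-invariant spaces, interpolation, weighted Sobolev spaces, hybrid-norm spaces, Hardy's inequality
\end{abstract}

\section{Introduction}
A signal $f$ on $\R$ that has been sampled with step $h$ is usually rebuilt from the shifts of a single kernel $\varphi$, in the form
\begin{align}\label{eq:model}
\tilde f(\bx)=\sum_{\bk\in\Z}c[\bk]\,\varphi\Big(\frac{\bx}{h}-\bk\Big).
\end{align}
Prefiltering with the dual kernel gives the \emph{projection} $\Ph f$, while matching the values of $f$ on $h\Z$ gives the \emph{interpolation} $\Ih f$. For compactly supported kernels, Strang and Fix~\cite{SF} related an $L_2$ error of order $h^L$ to the reproduction of the polynomials of degree less than $L$. Jia and Lei~\cite{JL,Lei} treated globally supported kernels in $L_p$, and de Boor, DeVore, and Ron~\cite{BDR} characterized the approximation order in $L_2$.

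Nguyen and Unser~\cite{NU17,NU} carried this theory over to signals that may grow at infinity. Write $\w{\bx}{}=(1+\|\bx\|^2)^{1/2}$ and $\wn{f}=\|\w{\cdot}{-\alpha}f\|_{L_p}$, with $\alpha\geq0$. For admissible kernels that satisfy the Strang-Fix conditions of order $L$, they proved~\cite[Theorems 2 and 4]{NU} that
\begin{align}
\wn{f-\Ph f}&\leq Ch^L\big\|f^{(L)}\big\|_{p,-\alpha}&&\text{if }\varphi\in W_{\max(p,p'),L+\alpha},\label{eq:NUproj}\\
\wn{f-\Ih f}&\leq Ch^L\big\|(D^rf)^{(L)}\big\|_{p,-\alpha}&&\text{if }\varphi\in W_{p,L+\alpha}\text{ and }r>d/p.\label{eq:NUint}
\end{align}
Here, $D^r=(1-\Delta)^{r/2}$. The first index of the hybrid-norm space $W_{q,v}$ measures local integrability and the second measures decay; a number $s$ in second position stands for the weight $v=\w{\cdot}{s}$.

In this paper, we determine all $q$, $v$, and $r$ for which these bounds hold throughout $W_{q,v}$. We do so both for the full Sobolev norm and for the seminorm of~\eqref{eq:NUproj}, denoted by
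\begin{align*}
N_0(f):=\sum_{\nu=0}^L\big\|f^{(\nu)}\big\|_{p,-\alpha},\qquad N_1(f):=\big\|f^{(L)}\big\|_{p,-\alpha}.
\end{align*}
The corresponding critical weights turn out to be
\begin{align}\label{eq:weights}
w_0(\bx):=\w{\bx}{\max(L,\alpha)},\qquad w_1(\bx):=\w{\bx}{L+\alpha-m}\log^{\theta}(\e+\|\bx\|),
\end{align}
where $m:=\min(L,\alpha,d/p)$ and $\theta:=\theta_1+\theta_2$, with
\begin{align*}
\theta_1:=\begin{cases}1/p,&\alpha=d/p\leq L\\0,&\text{otherwise,}\end{cases}\qquad
\theta_2:=\begin{cases}1/p',&L=d/p\leq\alpha\\0,&\text{otherwise.}\end{cases}
\end{align*}

For the \emph{projection} scheme and $i\in\{0,1\}$, we prove that $\wn{f-\Ph f}\leq Ch^LN_i(f)$ holds for every admissible Strang-Fix kernel in $W_{q,v}$ \emph{if and only if} $v\geq c\,w_i$ for some $c>0$ and
\begin{align}\label{eq:q}
\frac1q\leq\min\Big(\frac12,\ \frac1p,\ \frac1{p'}+\frac Ld\Big).
\end{align}
The case $i=1$ is the inequality~\eqref{eq:NUproj} itself. It thus holds with less decay whenever $\alpha>0$ and $p<\infty$, and with less integrability whenever $p<2$. The case $i=0$ shows that the rate $O(h^L)$ costs $\max(L,\alpha)$ moments instead of $L+\alpha$. In particular, for $\alpha\geq L$, it needs no more decay than is assumed in~\cite[Theorem 1]{NU} for the boundedness of $\Ph$.

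For the \emph{interpolation} scheme, $\wn{f-\Ih f}\leq Ch^LN_i(D^rf)$ holds for every admissible Strang-Fix kernel in $W_{q,v}$ \emph{if and only if} $v\geq c\,w_i$, $q\geq p$, and
\begin{align}\label{eq:r}
r\geq0\quad\text{and}\quad\begin{cases}L+r>d/p,&p>1\\ L+r\geq d,&p=1.\end{cases}
\end{align}
The extra derivatives in~\eqref{eq:NUint} can therefore be dropped as soon as $L>d/p$. In both schemes, the Strang-Fix conditions are also necessary for each kernel in the critical space. Our conditions on $q$ and $v$, by contrast, characterize \emph{spaces} of kernels. An individual kernel outside these spaces may still perform well, as the sinc function does in $L_2$.

The closest later work in the weighted setting is by Kolomoitsev and Skopina~\cite{KSw}, who treat bandlimited kernels and matrix dilations. Their bound for compatibility of finite order $L$ asks for more than $L+d+p\alpha$ derivatives of the Fourier transforms near the origin, and their direct sampling results concern Muckenhoupt weights. Without weights, it is classical that smoothness above $d/p$ suffices for interpolation with well-behaved kernels~\cite{BH,BU}, and refined estimates are given in~\cite{KSs,Kol}. The two-sided bounds of~\cite{Kol} take as a hypothesis an error bound of order $L$ on bandlimited functions. To our knowledge, the optimal kernel spaces have not been identified before.

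As in~\cite{JL,Lei,NU}, we smooth the signal and expand it in a Taylor series. The main new ingredient is the exact growth of the weighted norm of the Taylor remainder in terms of the increment. We derive it from inequalities of Poincar\'e and Hardy type, whose proofs use standard arguments. For the converse, we perturb a B-spline so that the error contains a prescribed discrete filter, and we then apply Baire's theorem.

Section~\ref{sec:prelim} collects the definitions. The upper bounds for projection and interpolation are proved in Sections~\ref{sec:proj} and~\ref{sec:interp}, and their sharpness in Section~\ref{sec:sharp}. Section~\ref{sec:frac} deals with fractional orders, and Section~\ref{sec:proofs} contains the proofs of the lemmas.

\section{Preliminaries}\label{sec:prelim}
\subsection{Notation}
We fix integers $d,L\geq1$, an exponent $1\leq p\leq\infty$ with conjugate $p'$, and $\alpha\geq0$. The step $h$ lies in $(0,1]$. Positive constants $C$ and $c$ may depend on the fixed parameters and on the kernel, but not on $f$ or, unless it has been fixed, on $h$. We write $\asymp$ for a two-sided bound with such constants.

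We put $\TT:=[-\frac12,\frac12)^d$ and $\BB_R:=\{\bx:\|\bx\|<R\}$, and we fix $\chi\in\bump(\BB_1)$ with $0\leq\chi\leq1$ and $\chi=1$ on $\BB_{1/2}$. The Fourier transforms of a function and of a sequence are $\hat f(\bomega)=\int f(\bx)\e^{-\j\ip{\bomega}{\bx}}\d\bx$ and $\hat b(\bomega)=\sum_\bk b[\bk]\e^{-\j\ip{\bomega}{\bk}}$. The Schwartz class is $\cS$, and $f^{(\nu)}:=\sum_{|\bl|=\nu}|\partial^\bl f|$. The Taylor remainder with increment $\by$ is
\begin{align*}
T_\by f(\bx):=f(\bx+\by)-\sum_{|\bl|<L}\frac{\by^\bl}{\bl!}\,\partial^\bl f(\bx).
\end{align*}

\subsection{Weighted Normed Spaces}
A \emph{weight} is a continuous even function $v:\R\to[1,\infty)$ such that $v(\bx+\by)\leq Cv(\bx)v(\by)$. The functions $w_0\leq w_1$ are weights. The spaces $\ell_{1,v}$ and $W_{q,v}$, $1\leq q\leq\infty$, are defined by the norms
\begin{align*}
\norm{b}_{\ell_{1,v}}:=\sum_{\bk\in\Z}v(\bk)|b[\bk]|,\qquad
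\norm{\varphi}_{W_{q,v}}:=\Big\|\sum_{\bk\in\Z}|(v\varphi)(\cdot+\bk)|\Big\|_{L_q(\TT)}.
\end{align*}
The Sobolev space $H^L_{p,-\alpha}$ consists of the $f$ with $N_0(f)<\infty$. Its unweighted version is $H^L_p$.

For a sequence $b$, a function $u$, and $\bt\in\TT$, we define
\begin{align*}
\norm{b}_h:=h^{d/p}\norm{\big(\w{h\bk}{-\alpha}b[\bk]\big)_\bk}_{\ell_p},\qquad
\Lambda_hu(\bt):=\norm{\big(u(h\bk+h\bt)\big)_\bk}_h.
\end{align*}
The submultiplicativity of $\w{\cdot}{\alpha}$ gives
\begin{gather}
\wn{u(\cdot+\by)}\leq C\w{\by}{\alpha}\wn{u},\qquad\norm{b[\cdot+\bn]}_h\leq C\w{h\bn}{\alpha}\norm{b}_h,\label{eq:shift}\\
\wn{u}\asymp\norm{\Lambda_hu}_{L_p(\TT)}.\label{eq:fiber}
\end{gather}
Splitting $\R$ into the cells $\bn+\TT$ and using the triangle inequality, we obtain the synthesis and analysis bounds (cf.~\cite[Propositions 4 and 5]{NU17})
\begin{align}
\Big\|\sum_\bk b[\bk]\varphi(\cdot/h-\bk)\Big\|_{p,-\alpha}&\leq C\norm{\varphi}_{W_{p,\alpha}}\norm{b}_h,\label{eq:synth}\\
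\Big\|\Big(\int u(h\bk+h\by)\kappa(\by)\,\d\by\Big)_\bk\Big\|_h&\leq C\int_\TT\Lambda_hu(\bt)\sum_\bn\w{h\bt+h\bn}{\alpha}|\kappa(\bt+\bn)|\,\d\bt.\label{eq:anal}
\end{align}

We use three classical facts.
\begin{itemize}
\item \emph{Sobolev's embedding}~\cite[Theorem 4.12]{AF}. One has $H^L_p(\TT)\subset L_\tau(\TT)$ for $\tau<\infty$ if $1/\tau\geq1/p-L/d$. The same holds for $\tau=\infty$ if $L>d/p$, or if $p=1$ and $L=d$.
\item \emph{Hardy's inequality.} If $0\leq\lambda\leq L$, $\lambda<d/p$, and $U\in H^L_p$ has compact support, then
\begin{align}\label{eq:hardy}
\big\|\,\|\cdot\|^{-\lambda}U\big\|_{L_p}\leq C\big\|\,\|\cdot\|^{L-\lambda}U^{(L)}\big\|_{L_p}.
\end{align}
This follows by applying Minkowski's inequality to $U(\bx)=-\int_1^\infty\ip{\bx}{\nabla U(t\bx)}\d t$ and iterating.
\item \emph{Bessel kernels}~\cite[Proposition 6.1.5]{Gra}. For $r>0$, the operator $D^{-r}$ is the convolution with a positive, even, integrable function $G_r$ that is $O(\e^{-\|\bx\|/2})$ at infinity. If $r<d$, then $G_r(\bx)\asymp\|\bx\|^{r-d}$ on $\BB_2$.
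\end{itemize}
The last fact and~\eqref{eq:shift} show that
\begin{align}\label{eq:mono}
N_i(D^{r_1}f)\leq CN_i(D^{r_2}f),\qquad r_1\leq r_2.
\end{align}

\subsection{Shift-Invariant Reconstruction Operators}
A kernel $\varphi\in W_{q,v}$ is \emph{admissible for projection} if it lies in $L_2$ and its integer shifts form a Riesz basis of their closed span. Equivalently, $A_\varphi:=\sum_\bk|\hat\varphi(\cdot+2\pi\bk)|^2$ is essentially bounded above and away from zero. The dual kernel is given by $\widehat{\dual}=\hat\varphi/A_\varphi$.

An everywhere-defined kernel $\varphi\in W_{q,v}$ is \emph{admissible for interpolation} if its restriction $\varphi[\cdot]$ to $\Z$ lies in $\ell_{1,v}$ and the Fourier transform of $\varphi[\cdot]$ has no zero.\footnote{The statements in~\cite{NU} say ``nonzero almost everywhere'', but their proofs invoke Wiener's lemma, which requires the absence of zeros.} We denote by $a\in\ell_1$ the convolution inverse of $\varphi[\cdot]$.

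Both schemes have the form
\begin{align}\label{eq:Q}
Q_hf:=\sum_{\bk\in\Z}\Big(\int f(h\bk+h\by)\,\d\mu(\by)\Big)\varphi(\cdot/h-\bk).
\end{align}
The measure $\d\mu=\overline{\dual(\by)}\,\d\by$ gives $\Ph$, which acts on $L_2$ as the orthogonal projector onto the closed span of the $\varphi(\cdot/h-\bk)$. The measure $\mu=\sum_\bk a[\bk]\delta_{-\bk}$ gives $\Ih$.

Let $w$ be a weight of polynomial growth. The weighted Wiener lemma~\cite{Gro} states that a sequence in $\ell_{1,w}$ whose Fourier transform has no zero is invertible in $\ell_{1,w}$. Hence $a\in\ell_{1,w}$ if $\varphi\in W_{q,w}$ is admissible for interpolation. If $q\geq2$ and $\varphi\in W_{q,w}$ is admissible for projection, then its autocorrelation sequence has $\ell_{1,w}$-norm at most $C\norm{\varphi}^2_{W_{2,w}}$ and Fourier transform $A_\varphi$, so that $\dual\in W_{q,w}$. In both cases, $\int w\,\d|\mu|<\infty$.

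\subsection{Strang-Fix Conditions}
A kernel $\varphi\in W_{1,L-1}$ satisfies the \emph{Strang-Fix conditions of order $L$} if
\begin{align}\label{eq:SF}
\hat\varphi(\zv)\neq0,\qquad\partial^\bl\hat\varphi(2\pi\bk)=0\quad\text{for }|\bl|<L,\ \bk\in\Z\setminus\{\zv\}.
\end{align}
They imply that $\sum_\bk(\bx+\bk)^\bl\varphi(\bx+\bk)=\int\by^\bl\varphi(\by)\d\by$ for almost all $\bx$. For the interpolation scheme, we understand them to include this identity at $\bx=\zv$:
\begin{align}\label{eq:poisson}
\sum_\bk\bk^\bl\varphi[\bk]=\int\by^\bl\varphi(\by)\,\d\by,\qquad|\bl|<L.
\end{align}
This is automatic if $\varphi$ is continuous and the series converge uniformly near $\zv$. It is implicit in~\cite{NU}, where the interpolant is taken to reproduce polynomials. The following lemma, which is of a classical type (cf.~\cite{SF,JL,Lei}), shows that it cannot be omitted.

\begin{lem}\label{lem:SF}
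Let $w\geq\w{\cdot}{L-1}$ be a weight of polynomial growth. Let $\varphi\in W_{2,w}$ be admissible for projection, or let $\varphi\in W_{1,w}$ be admissible for interpolation, and let $Q_h$ be the corresponding operator.
\begin{itemize}
\item[(a)] The Strang-Fix conditions of order $L$ hold if and only if $Q_1\varpi=\varpi$ almost everywhere for every polynomial $\varpi$ of degree less than $L$.
\item[(b)] They hold if $\wn{f-Q_hf}=o(h^{L-1})$ as $h\to0$ for every $f\in\bump$.
\end{itemize}
\end{lem}

\section{Projection Error Bound}\label{sec:proj}
Our first theorem covers both $N_0$ and $N_1$. The absolute convergence of the integrals and, almost everywhere, of the series in~\eqref{eq:Q} follows from the estimates in its proof.

\begin{thm}\label{thm:proj}
Let $i\in\{0,1\}$, let $q$ satisfy~\eqref{eq:q}, and let $\varphi\in W_{q,w_i}$ be admissible for projection. There is a constant $C$ such that
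\begin{align}\label{eq:proj}
\wn{f-\Ph f}\leq Ch^LN_i(f)
\end{align}
for all $f\in H^L_{p,-\alpha}$ and $h\in(0,1]$ if and only if $\varphi$ satisfies the Strang-Fix conditions of order $L$.
\end{thm}

The proof rests on three propositions. The first one is the origin of the weights~\eqref{eq:weights}.

\begin{prop}\label{prop:taylor}
For $i\in\{0,1\}$, $f\in H^L_{p,-\alpha}$, $\by\in\R$, and $h\in(0,1]$,
\begin{align*}
\wn{T_{h\by}f}\leq Ch^Lw_i(\by)N_i(f).
\end{align*}
\end{prop}
\begin{proof}
We use two lemmas, which are proved in Section~\ref{sec:proofs}.

\begin{lem}\label{lem:poincare}
Let $R\geq2$ be a power of $2$ and let $f\in H^L_{p,-\alpha}$. There is a polynomial $\varpi$ of degree less than $L$ such that, with $C$ independent of $R$,
\begin{align*}
\big\|\w{\cdot}{-\alpha}(f-\varpi)^{(\nu)}\big\|_{L_p(\BB_R)}\leq CR^{L-\nu}N_1(f),\qquad0\leq\nu\leq L.
\end{align*}
\end{lem}

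\begin{lem}\label{lem:hardy}
If $R\geq2$ and $U\in H^L_p$ is supported in $\BB_R$, then, with $C$ independent of $R$,
\begin{align*}
\wn{U}\leq CR^{L-m}(\log R)^\theta\,\big\|U^{(L)}\big\|_{L_p}.
\end{align*}
\end{lem}

The ratio $w_i(\by)/\w{\by}{L}$ is at least $1$ and is nondecreasing in $\|\by\|$. It is therefore enough to prove that
\begin{align}\label{eq:taylor1}
\wn{T_\by f}\leq C\,\|\by\|^L\,\frac{w_i(\by)}{\w{\by}{L}}\,N_i(f).
\end{align}
Taylor's formula gives, for almost every $\bx$,
\begin{align}\label{eq:taylor2}
|T_\by f(\bx)|\leq C\|\by\|^L\int_0^1f^{(L)}(\bx+t\by)\,\d t.
\end{align}
With~\eqref{eq:shift}, this proves~\eqref{eq:taylor1} for $\|\by\|\leq1$. Assume now that $\|\by\|>1$. Bounding each term of $T_\by f$ separately yields $\wn{T_\by f}\leq C(\w{\by}{\alpha}+\w{\by}{L-1})N_0(f)$, which settles the case $i=0$.

Let $i=1$. For $\|\bx\|\geq2\|\by\|$ and $0\leq t\leq1$, we have $\w{\bx+t\by}{}\asymp\w{\bx}{}$. By~\eqref{eq:taylor2}, this region contributes at most $C\|\by\|^LN_1(f)$.

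To treat $\BB_{2\|\by\|}$, choose a power of $2$ with $6\|\by\|\leq R<12\|\by\|$ and put $u:=f-\varpi$, with $\varpi$ from Lemma~\ref{lem:poincare}. Then $T_\by f=T_\by u$. By that lemma, each term $\by^\bl\partial^\bl u$ has weighted norm at most $CR^LN_1(f)$ on $\BB_{2\|\by\|}$. On this ball, the remaining term $u(\cdot+\by)$ coincides with
\begin{align*}
U:=\big(\chi(\cdot/R)\,u\big)(\cdot+\by),
\end{align*}
which is supported in $\BB_{2R}$. Leibniz' rule and Lemma~\ref{lem:poincare} give
\begin{align*}
\big\|U^{(L)}\big\|_{L_p}\leq C\sum_{\nu=0}^LR^{\nu-L}R^\alpha\big\|\w{\cdot}{-\alpha}u^{(\nu)}\big\|_{L_p(\BB_R)}\leq CR^\alpha N_1(f).
\end{align*}
By Lemma~\ref{lem:hardy}, $\wn{U}\leq CR^{L+\alpha-m}(\log R)^\theta N_1(f)\leq Cw_1(\by)N_1(f)$. This proves~\eqref{eq:taylor1}.
\end{proof}

Next, fix $\psi\in\bump(\BB_1)$ with $\int\psi=1$ and $\int\by^\bl\psi(\by)\d\by=0$ for $0<|\bl|<L$. Define the smoothing operator
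\begin{align*}
J_hf:=\int f(\cdot+h\by)\psi(\by)\,\d\by.
\end{align*}
For $|\bl|<L$, the function $\partial^\bl(J_hf-f)$ is the integral against $\psi$ of the Taylor remainder of order $L-|\bl|$ of $\partial^\bl f$. Using~\eqref{eq:taylor2} with this order, and~\eqref{eq:shift} alone for $|\bl|=L$, we get
\begin{align}\label{eq:J1}
\sum_{\nu=0}^Lh^\nu\big\|(f-J_hf)^{(\nu)}\big\|_{p,-\alpha}\leq Ch^LN_1(f).
\end{align}
Moreover, \eqref{eq:anal} with $\kappa=\psi(\cdot-\bt)$ and~\eqref{eq:fiber} give
\begin{align}\label{eq:J2}
\Lambda_h(J_hu)(\bt)\leq C\wn{u}\qquad\text{for every }\bt\in\TT.
\end{align}

\begin{prop}\label{prop:smooth}
Let $i\in\{0,1\}$, $\varphi\in W_{p,w_i}$, and $\int w_i\,\d|\mu|<\infty$. If the operator $Q_1$ of~\eqref{eq:Q} reproduces the polynomials of degree less than $L$, then, for all $f\in H^L_{p,-\alpha}$,
\begin{align*}
\wn{J_hf-Q_hJ_hf}\leq Ch^LN_i(f).
\end{align*}
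\end{prop}
\begin{proof}
Put $E:=Q_hJ_hf-J_hf$. For almost every $\bt\in\TT$, the identity $Q_h\varpi=\varpi$ holds at all points $h\bk+h\bt$ and for all polynomials $\varpi$ of degree less than $L$ simultaneously. We apply it to the Taylor polynomial of the smooth function $J_hf$ at $h\bk+h\bt$. Since $J_h$ commutes with $T_\by$, we find that
\begin{align*}
E(h\bk+h\bt)=\sum_\bn\varphi(\bt+\bn)\int\big(J_hT_{h(\by-\bt-\bn)}f\big)(h\bk+h\bt)\,\d\mu(\by).
\end{align*}
Minkowski's inequality, \eqref{eq:J2}, Proposition~\ref{prop:taylor}, and the submultiplicativity of $w_i$ then give
\begin{align*}
\Lambda_hE(\bt)&\leq C\sum_\bn|\varphi(\bt+\bn)|\int\wn{T_{h(\by-\bt-\bn)}f}\d|\mu|(\by)\\
&\leq Ch^LN_i(f)\Big(\int w_i\,\d|\mu|\Big)\sum_\bn|(w_i\varphi)(\bt+\bn)|.
\end{align*}
It remains to take the $L_p(\TT)$-norm and to use~\eqref{eq:fiber}.
\end{proof}

The third proposition exploits the derivatives in~\eqref{eq:J1} to gain local integrability.

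\begin{prop}\label{prop:residual}
Let $f\in H^L_{p,-\alpha}$ and $u:=f-J_hf$.
\begin{itemize}
\item[(a)] If $H^L_p(\TT)\subset L_\tau(\TT)$, then $\norm{\Lambda_hu}_{L_\tau(\TT)}\leq Ch^LN_1(f)$. If moreover $\tau=\infty$ and $f$ is continuous, then $\Lambda_hu(\zv)\leq Ch^LN_1(f)$.
\item[(b)] If $p=1$ and $L<d$, then $\int_\TT\|\bt\|^{-L}\Lambda_hu(\bt)\,\d\bt\leq Ch^LN_1(f)$.
\end{itemize}
\end{prop}
\begin{proof}
Put $u_\bk(\bt):=u(h\bk+h\bt)$ and $b[\bk]:=\norm{u_\bk}_{H^L_p(\TT)}$. By~\eqref{eq:J1}, $\norm{b}_h\leq Ch^LN_1(f)$. In (a), we may assume that $\tau\geq p$. Minkowski's inequality then yields
\begin{align*}
\norm{\Lambda_hu}_{L_\tau(\TT)}\leq\big\|\big(\norm{u_\bk}_{L_\tau(\TT)}\big)_\bk\big\|_h\leq C\norm{b}_h.
\end{align*}
The second claim follows from $|u_\bk(\zv)|\leq Cb[\bk]$. In (b), we apply~\eqref{eq:hardy} with $\lambda=L$ to $\chi(2\,\cdot)u_\bk$. This gives $\int_\TT\|\bt\|^{-L}|u_\bk(\bt)|\d\bt\leq Cb[\bk]$, which we multiply by $h^d\w{h\bk}{-\alpha}$ and sum over $\bk$.
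\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:proj}]
Necessity is Lemma~\ref{lem:SF}(b). For sufficiency, put $u:=f-J_hf$ and $Q_h=\Ph$, and write
\begin{align}\label{eq:split}
f-Q_hf=u+(J_hf-Q_hJ_hf)-Q_hu.
\end{align}
The first term is bounded by~\eqref{eq:J1}, and the second by Lemma~\ref{lem:SF}(a) and Proposition~\ref{prop:smooth}. Condition~\eqref{eq:q} implies that $q\geq p$, $q'\leq2$, and $1/q'\geq1/p-L/d$. Hence $\dual\in W_{q,\alpha}$ and $H^L_p(\TT)\subset L_{q'}(\TT)$. By~\eqref{eq:synth}, \eqref{eq:anal}, H\"older's inequality, and Proposition~\ref{prop:residual}(a),
\begin{equation*}
\wn{Q_hu}\leq C\norm{\varphi}_{W_{p,\alpha}}\norm{\dual}_{W_{q,\alpha}}\norm{\Lambda_hu}_{L_{q'}(\TT)}\leq Ch^LN_1(f)\leq Ch^LN_i(f).\qedhere
\end{equation*}
\end{proof}

\section{Interpolation Error Bound}\label{sec:interp}
The same weights govern direct sampling. The $L$ derivatives that produce the rate also count toward the smoothness that makes the sampling stable.

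\begin{thm}\label{thm:interp}
Let $i\in\{0,1\}$, let $r$ satisfy~\eqref{eq:r}, and let $\varphi\in W_{p,w_i}$ be admissible for interpolation. There is a constant $C$ such that
\begin{align}\label{eq:int}
\wn{f-\Ih f}\leq Ch^LN_i(D^rf)
\end{align}
for all continuous $f$ with $D^rf\in H^L_{p,-\alpha}$ and all $h\in(0,1]$ if and only if $\varphi$ satisfies the Strang-Fix conditions of order $L$.
\end{thm}

The only further estimate we need concerns the samples of $f-J_hf$.

\begin{prop}\label{prop:samples}
If $r$ satisfies~\eqref{eq:r}, $f$ is continuous, and $D^rf\in H^L_{p,-\alpha}$, then
\begin{align*}
\Lambda_h(f-J_hf)(\zv)\leq Ch^LN_1(D^rf).
\end{align*}
\end{prop}
\begin{proof}
If $L>d/p$, or if $p=1$ and $L=d$, the claim follows from Proposition~\ref{prop:residual}(a) and~\eqref{eq:mono}. Otherwise, $L\leq d/p$ and $r>0$. By~\eqref{eq:mono}, we may decrease $r$ so that $r<d$ while~\eqref{eq:r} still holds. Put $F:=D^rf$.

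It suffices to prove the claim for $J_\varepsilon f$ in place of $f$. Indeed, $N_1(J_\varepsilon F)\leq CN_1(F)$ and $J_\varepsilon(f-J_hf)\to f-J_hf$ pointwise as $\varepsilon\to0$, so Fatou's lemma applies. We may thus assume that $F$ is continuous with polynomial growth. Then $f-J_hf=G_r*(F-J_hF)$ everywhere, and~\eqref{eq:anal} with $\kappa=h^dG_r(h\,\cdot)$ gives
\begin{align*}
\Lambda_h(f-J_hf)(\zv)\leq C\int_\TT\Lambda_h(F-J_hF)(\bt)\,K_h(\bt)\,\d\bt,\qquad K_h(\bt):=h^d\sum_\bn\gamma(h\|\bt+\bn\|),
\end{align*}
where $\gamma(t):=t^{r-d}\e^{-t/4}$ is decreasing. For $\bn\neq\zv$ and $\bz\in\bn+\TT$, we have $\|\bt+\bn\|\geq c\|\bz\|$. Therefore,
\begin{align*}
K_h(\bt)\leq h^r\|\bt\|^{r-d}+h^d\int_\R\gamma(ch\|\bz\|)\,\d\bz\leq C\|\bt\|^{r-d}.
\end{align*}
If $L+r>d/p$, choose $\tau\in(1,\infty)$ with $d/p-L<d/\tau<r$. Then $\|\cdot\|^{r-d}\in L_{\tau'}(\TT)$ and $H^L_p(\TT)\subset L_\tau(\TT)$, so H\"older's inequality and Proposition~\ref{prop:residual}(a) finish the proof. If $p=1$ and $L+r=d$, then $r-d=-L$ and Proposition~\ref{prop:residual}(b) applies.
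\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:interp}]
Necessity is again Lemma~\ref{lem:SF}(b). For sufficiency, use~\eqref{eq:split} with $Q_h=\Ih$. As before, the first two terms have norm at most $Ch^LN_i(f)\leq Ch^LN_i(D^rf)$. By~\eqref{eq:synth} and~\eqref{eq:shift}, the third has norm at most $C\norm{\varphi}_{W_{p,\alpha}}\norm{a}_{\ell_{1,\alpha}}\Lambda_hu(\zv)$, which is bounded by Proposition~\ref{prop:samples}.
\end{proof}

\section{Sharpness of the Error Bounds}\label{sec:sharp}
We now show that the conditions on $q$, $v$, and $r$ cannot be relaxed. The signals in this section are Schwartz functions, on which the operators are defined for every admissible kernel. We assume that $v\geq c\w{\cdot}{L-1}$, so that the Strang-Fix conditions make sense throughout $W_{q,v}$.

\begin{thm}\label{thm:sharp}
Let $i\in\{0,1\}$, $1\leq q\leq\infty$, $r\in\mathbb{R}$, and let $v\geq c\w{\cdot}{L-1}$ be a weight. Consider the kernels in $W_{q,v}$ that satisfy the Strang-Fix conditions of order $L$.
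\begin{itemize}
\item[(a)] Suppose that, for each such kernel that is admissible for projection, there are $C,h_0>0$ such that~\eqref{eq:proj} holds for all $f\in\cS$ and $h\leq h_0$. Then $v\geq c\,w_i$ for some $c>0$, and $q$ satisfies~\eqref{eq:q}.
\item[(b)] Suppose that, for each such kernel that is admissible for interpolation, there are $C,h_0>0$ such that~\eqref{eq:int} holds for all $f\in\cS$ and $h\leq h_0$. Then $v\geq c\,w_i$ for some $c>0$, $q\geq p$, and $r$ satisfies~\eqref{eq:r}.
\end{itemize}
\end{thm}

Our test kernels are perturbations of the centered tensor-product B-spline $\beta$ of degree $2L$. This function is continuous, nonnegative, and compactly supported, with $\hat\beta(\zv)=A_\beta(\zv)=1$. It is admissible for both schemes and satisfies the Strang-Fix conditions of order $L$~\cite{Sch}. On each cell $\bk+\TT$, it belongs to the space $\Pi$ of polynomials of degree at most $2L$ in each variable.

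Fix an open cube $\KK$ whose closure lies in the interior of $\TT$ and avoids $\zv$. Let $Y$ be the space of real integrable functions that vanish outside $\KK$ and are orthogonal to $\Pi$. Any real element of $L_1(\KK)$ can be brought into $Y$ by subtracting a polynomial on $\KK$. Let
\begin{align*}
X:=\Big\{b\in\ell_{1,v}:\ \sum_\bk\bk^\bl b[\bk]=0\text{ for }|\bl|<L\Big\},
\end{align*}
which is a closed ideal of the convolution algebra $\ell_{1,v}$. For $b\in X$ and $\eta\in Y\cap L_q$, consider
\begin{align}\label{eq:perturb}
\varphi:=\beta+\sum_\bk b[\bk]\,\eta(\cdot-\bk)\in W_{q,v}.
\end{align}
Since $\hat\varphi=\hat\beta+\hat b\hat\eta$ and $\varphi[\cdot]=\beta[\cdot]$, this kernel satisfies~\eqref{eq:SF} and~\eqref{eq:poisson} and is admissible for interpolation. If $\eta\in L_2$, it is also admissible for projection, because $A_\varphi=A_\beta+\norm{\eta}_{L_2}^2|\hat b|^2$.

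\begin{prop}\label{prop:decay}
Under either hypothesis of Theorem~\ref{thm:sharp}, $v\geq c\,w_i$.
\end{prop}
\begin{proof}
Fix $\eta\in Y\cap\bump(\KK)$ with $\norm{\eta}_{L_2}=1$, and put $\Theta_hf[\bk]:=\int f(h\bk+h\by)\eta(\by)\d\by$. By~\eqref{eq:anal}, and by Poincar\'e's inequality on $\TT$ together with $\eta\perp\Pi$,
\begin{align}\label{eq:Theta}
\norm{\Theta_hf}_h\leq C\wn{f},\qquad\norm{\Theta_hf}_h\leq Ch^LN_1(f).
\end{align}
Let $S_hf[\bk]$ denote $\int f(h\bk+h\by)\beta(\by)\d\by$ in case (a) and $f(h\bk)$ in case (b). Fix an even integer $M\geq\max(r,0)$ and put $N_i^+(f):=\sum_{|\bl|\leq M}N_i(\partial^\bl f)$. By~\eqref{eq:mono}, $N_i(D^rf)\leq CN_i^+(f)$.

First, we show that every $g\in X$ satisfies, with some $C_g,h_g>0$,
\begin{align}\label{eq:filter}
\norm{g*S_hf}_h\leq C_g\,h^LN_i^+(f),\qquad f\in\bump,\ h\leq h_g.
\end{align}
In case (b), take $b:=g*\beta[\cdot]$ in~\eqref{eq:perturb}. Then $\Theta_h\Ih f=b*a*S_hf=g*S_hf$. Hence $g*S_hf=\Theta_hf-\Theta_h(f-\Ih f)$, and~\eqref{eq:filter} follows from~\eqref{eq:Theta} and the hypothesis.

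In case (a), we may assume by homogeneity that $\norm{g}_{\ell_{1,v}}$ is small. The function $\Gamma(z):=2/(1+\sqrt{1-4z})$ is analytic near $0$, is real for small real $z$, and satisfies $\Gamma=1+z\Gamma^2$. Since $A_\beta$ is a trigonometric polynomial and $v$ is even, the formula
\begin{align*}
\hat b:=\hat g\,A_\beta\,\Gamma\big(A_\beta|\hat g|^2\big)
\end{align*}
defines $b\in X$ by a power series that converges in $\ell_{1,v}$. For the kernel~\eqref{eq:perturb}, we get $A_\varphi=A_\beta\,\Gamma(A_\beta|\hat g|^2)$, and so $\hat b/A_\varphi=\hat g$. Put
\begin{align*}
f_0:=f-\sum_\bk\Theta_hf[\bk]\,\eta(\cdot/h-\bk)\in\bump.
\end{align*}
Then $\Theta_hf_0=0$ and $S_hf_0=S_hf$. Also, $N_i(f_0)\leq CN_i(f)$ by~\eqref{eq:Theta} and by~\eqref{eq:synth} applied to the derivatives of $\eta$. The coefficients of $\Ph f_0$ have the Fourier transform $\widehat{S_hf}/A_\varphi$, and $\Theta_h\Ph f_0$ is their convolution with $b$. Thus $g*S_hf=\Theta_h(\Ph f_0-f_0)$, and~\eqref{eq:filter} follows again.

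Second, we make~\eqref{eq:filter} uniform in $g$. For $\nu=1,2,\ldots$, the set of $g\in X$ that satisfy it with $C_g=\nu$ and $h_g=1/\nu$ is closed, convex, and symmetric. These sets cover $X$. By Baire's theorem, one of them contains a ball around $0$. Hence~\eqref{eq:filter} holds for all $g\in X$ with $C_g=C\norm{g}_{\ell_{1,v}}$ and a common value $h_g=h_0$.

Third, we choose $g$. The set $\mathcal K:=\{\bk\in\Z:k_1,\ldots,k_d\geq0,\ k_1+\cdots+k_d<L\}$ is unisolvent for the polynomials of degree less than $L$. Let $(\varpi_\bk)_{\bk\in\mathcal K}$ be its Lagrange basis. For $\bn\in\Z$, the sequence
\begin{align*}
g:=\delta_{-\bn}-\sum_{\bk\in\mathcal K}\varpi_\bk(-\bn)\,\delta_\bk
\end{align*}
belongs to $X$, and $\norm{g}_{\ell_{1,v}}\leq v(\bn)+C\w{\bn}{L-1}\leq Cv(\bn)$. Let $R:=\|\bn\|/4$ be large, let $u\in\bump(\BB_R)$, and put $f:=u(\cdot/h-\bn)$. For $\|\bk\|\leq R$, only $\delta_{-\bn}$ contributes to $(g*S_hf)[\bk]$, which therefore equals $S_1u[\bk]$. Consequently, for $h\leq h_0$,
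\begin{align}\label{eq:test}
h^{d/p}\norm{\w{h\bk}{-\alpha}S_1u[\bk]}_{\ell_p(\|\bk\|\leq R)}\leq Cv(\bn)\,h^LN_i^+\big(u(\cdot/h-\bn)\big).
\end{align}

Finally, we choose $u$ and $h$. Let $i=0$. With $h=h_0$ and $u=\chi$, we have $S_1u[\zv]>0$ and $N_0^+(f)\leq CR^{-\alpha}$, whence $v(\bn)\geq cR^\alpha$. With $h=1/R$ and $u=\chi(\cdot/R)$, we have $S_1u[\bk]=1$ for $\|\bk\|\leq R/4$, and $f$ is a shift of $\chi$, whence $v(\bn)\geq cR^L$.

Let $i=1$. With $h=h_0$, inequality~\eqref{eq:test} gives $v(\bn)\geq cR^\alpha\rho(u)$, where
\begin{align*}
\rho(u):=\frac{\norm{\w{\bk}{-\alpha}S_1u[\bk]}_{\ell_p(\|\bk\|\leq R)}}{\sum_{\nu=L}^{L+M}\|u^{(\nu)}\|_{L_p}}.
\end{align*}
In each of the three possible cases, we can achieve $\rho(u)\geq cR^{L-m}(\log R)^\theta$.
\begin{itemize}
\item If $m=L<d/p$, then $\theta=0$ and we take $u=\chi$.
\item If $m<L$, then $m=\min(\alpha,d/p)$ and $\theta=\theta_1$. Take $u=\chi(\cdot/R)$. The numerator is at least $cR^{d/p-m}(\log R)^{\theta_1}$, and the denominator is at most $CR^{d/p-L}$.
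\item If $m=L=d/p$, then $\theta=\theta_1+1/p'$. Take $u=\sum_{\sqrt R\leq2^\nu\leq R}\chi(2^{-\nu}\cdot)$. The derivatives of the summands live on disjoint annuli, so the denominator is at most $C(\log R)^{1/p}$. Since $S_1u[\bk]\geq c\log R$ for $\|\bk\|\leq\sqrt R/4$, the numerator is at least $c(\log R)^{1+\theta_1}$.
\end{itemize}
Thus $v(\bn)\geq c\,w_i(\bn)$ for all large $\bn\in\Z$. Since $v$ and $w_i$ are weights, the inequality extends to $\R$.
\end{proof}

\begin{prop}\label{prop:local}
Hypothesis (a) of Theorem~\ref{thm:sharp} implies~\eqref{eq:q}, and hypothesis (b) implies $q\geq p$.
\end{prop}
\begin{proof}
Let $b\in X$ be the finite filter with $\hat b(\bomega)=2^{-L}(1-\e^{-\j\omega_1})^L$.

First, suppose that $q<2$ in case (a). By the Fej\'er-Riesz theorem, $1-|\hat b|^2=|\zeta|^2$ for a trigonometric polynomial $\zeta$ in $\omega_1$. The finite filters $b_\nu\in X$ given by $\hat b_\nu:=\hat b\,\zeta^\nu$, $\nu\geq0$, satisfy $\sum_\nu|\hat b_\nu|^2=1$ almost everywhere. Choose $\eta_\nu\in Y$ with $\norm{\eta_\nu}_{L_2}=1$ and with disjoint supports so small that $\norm{\eta_\nu}_{L_q}\norm{b_\nu}_{\ell_{1,v}}\leq2^{-\nu}$. The series
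\begin{align*}
\varphi:=\beta+\sum_{\nu\geq0}\sum_\bk b_\nu[\bk]\,\eta_\nu(\cdot-\bk)
\end{align*}
converges in $W_{q,v}$ and, by orthogonality, in $L_2$. Hence $\varphi$ satisfies~\eqref{eq:SF}, $\hat\varphi$ is continuous with $\hat\varphi(\zv)=1$, and $A_\varphi=A_\beta+1$ almost everywhere. If $f\neq0$ and $\hat f\in\bump$, then, for small $h$, the Fourier formula for the projector (cf.~\cite{BDR}) gives
\begin{align*}
\ip{\Ph f}{f}_{L_2}=\frac1{(2\pi)^d}\int|\hat f(\bomega)|^2\frac{|\hat\varphi(h\bomega)|^2}{A_\beta(h\bomega)+1}\,\d\bomega\longrightarrow\frac12\norm{f}_{L_2}^2.
\end{align*}
Since $\w{\cdot}{\alpha}f\in L_{p'}$, the error $\wn{f-\Ph f}$ does not even tend to $0$. So $q\geq2$ in case (a).

Second, suppose that $q<p$, in either case. Use~\eqref{eq:perturb} with $\eta\in(Y\cap L_q)\setminus L_p$. Fix $h$ and take $f\in\cS$ whose reconstruction has a nonzero coefficient sequence. This sequence is in $\ell_2$, so its convolution with $b$ is nonzero too. On some cell, the reconstruction is then a polynomial plus a nonzero multiple of a shifted dilate of $\eta$. The error is thus infinite, which shows that $q\geq p$.

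Third, suppose that $1/q>1/p'+L/d$ in case (a). Choose $\lambda$ with $L+d/p'<\lambda<d/q$ and $\bz\in\KK$. Use~\eqref{eq:perturb} with an $\eta\in Y\cap L_q$ that differs on $\KK$ from $\|\cdot-\bz\|^{-\lambda}$ by a polynomial. For fixed $h$, the functions $f_\varepsilon:=\varepsilon^{L-d/p}\chi((\cdot/h-\bz)/\varepsilon)$ are bounded in $H^L_p$ as $\varepsilon\to0$. By~\eqref{eq:proj}, $\wn{\Ph f_\varepsilon}$ is bounded. On the compact support of $\varphi(\cdot/h)$, the functions $\Ph f_\varepsilon$ lie in a fixed finite-dimensional space, so they are bounded there in $L_2$. This contradicts
\begin{equation*}
\ip{\Ph f_\varepsilon}{\varphi(\cdot/h)}_{L_2}=\ip{f_\varepsilon}{\varphi(\cdot/h)}_{L_2}\geq c\,\varepsilon^{L+d/p'-\lambda}\longrightarrow\infty.\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
By Propositions~\ref{prop:decay} and~\ref{prop:local}, only~\eqref{eq:r} remains. The argument works for any single kernel in (b).

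Take $u\neq0$ with $\hat u\in\bump$ and put $f(\bx):=u(\bx)\sin(2\pi x_1/h)$. Then $\Ih f=0$, and $\wn{f}\geq c$ for small $h$. For $\bxi=(\pm2\pi/h,0,\ldots,0)$ and $|\bl|\leq L$, the functions $h^{L+r}(\cdot+\bxi)^\bl\w{\cdot+\bxi}{r}\hat u$ are bounded in $\cS$. Hence $N_i(D^rf)\leq Ch^{-L-r}$, and~\eqref{eq:int} forces $r\geq0$. This is all that is needed for $p=\infty$.

Now fix $h\leq h_0$. For $f\in\bump(\BB_h)$, the function $\Ih f$ is $f(\zv)$ times a fixed function, whose integral $h^d\hat a(\zv)\hat\varphi(\zv)$ is nonzero. Therefore, \eqref{eq:int} implies that
\begin{align}\label{eq:point}
|f(\zv)|\leq C\norm{D^rf}_{H^L_p},\qquad f\in\bump(\BB_h).
\end{align}
We finish with standard properties of potential spaces~\cite[Chapter 6]{BL}. For $1<p<\infty$, the right-hand side is equivalent to $\|D^{L+r}f\|_{L_p}$, and multiplication by a smooth cutoff is bounded in this norm. So~\eqref{eq:point} extends to all $f\in\cS$. By duality, $G_{L+r}\in L_{p'}$, which requires $L+r>d/p$. For $p=1$, the right-hand side is dominated by the norm of the Besov space $B^{L+r}_{1,1}$. That norm is $O(\varepsilon^{d-L-r})$ for $f=\chi(\cdot/\varepsilon)$, whence $L+r\geq d$.
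\end{proof}

\section{Error Bounds of Fractional Order}\label{sec:frac}
The same method gives the optimal decay for rougher signals. For $L-1<s<L$, we use the Besov-type norm
\begin{align*}
\norm{f}_{B^s}:=\sum_{\nu<L}\big\|f^{(\nu)}\big\|_{p,-\alpha}+\sup_{0<\|\by\|\leq1}\|\by\|^{-s}\wn{T_\by f}.
\end{align*}
Here we do not try to optimize the local exponent $q$.

\begin{thm}\label{thm:frac}
Let $L-1<s<L$ and $w:=\w{\cdot}{\max(s,\alpha)}$, and let $\varphi$ satisfy the Strang-Fix conditions of order $L$. The bound $\wn{f-Q_hf}\leq Ch^s\norm{f}_{B^s}$ holds for $h\in(0,1]$
\begin{itemize}
\item[(a)] with $Q_h=\Ph$, if $\varphi\in W_{\max(p,p'),w}$ is admissible for projection;
\item[(b)] with $Q_h=\Ih$, if $\varphi\in W_{p,w}$ is admissible for interpolation, $s>d/p$, and $f$ is continuous.
\end{itemize}
If either statement holds with a weight $v\geq c\w{\cdot}{L-1}$ in place of $w$, then $v\geq c\,w$ for some $c>0$.
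\end{thm}
\begin{proof}
We have $\wn{T_{h\by}f}\leq Ch^sw(\by)\norm{f}_{B^s}$. This follows from the definition if $\|h\by\|\leq1$, and by bounding each term separately otherwise. The proof of Proposition~\ref{prop:smooth} then bounds the middle term of~\eqref{eq:split} by $Ch^s\norm{f}_{B^s}$. The function $u_h:=f-J_hf=-\int T_{h\by}f\,\psi(\by)\d\by$ obeys the same bound. In case (a), $\wn{Q_hu_h}\leq C\wn{u_h}$ by~\eqref{eq:fiber}--\eqref{eq:anal}.

In case (b), it remains to bound $\Lambda_hu_h(\zv)$. With $h_\nu:=2^{-\nu}h$, we have pointwise
\begin{align*}
u_h=\sum_{\nu\geq0}\big(J_{h_{\nu+1}}f-J_{h_\nu}f\big)=\sum_{\nu\geq0}\big(J_{h_{\nu+1}}u_{h_\nu}-J_{h_\nu}u_{h_{\nu+1}}\big).
\end{align*}
Since $h\Z\subset h_\nu\Z$, every function $u$ satisfies $\Lambda_hu(\zv)\leq2^{\nu d/p}\Lambda_{h_\nu}u(\zv)$. By~\eqref{eq:J2},
\begin{align*}
\Lambda_hu_h(\zv)\leq C\sum_{\nu\geq0}2^{\nu d/p}h_\nu^s\norm{f}_{B^s}\leq Ch^s\norm{f}_{B^s}.
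\end{align*}

For the converse, note that $\norm{f}_{B^s}\leq CN_0(f)$ and $h^L\leq h^s$. The proof of Proposition~\ref{prop:decay} for $i=0$ thus gives~\eqref{eq:filter} and~\eqref{eq:test} with $h^s$ in place of $h^L$. The same two test functions yield $v(\bn)\geq cR^\alpha$ and $v(\bn)\geq cR^s$.
\end{proof}

\section{Proofs of Auxiliary Results}\label{sec:proofs}
\subsection{Proof of Lemma~\ref{lem:SF}}
(a) Define
\begin{align*}
\check\mu(\bomega):=\int\e^{\j\ip{\bomega}{\by}}\d\mu(\by),\qquad Z(\bt,\bomega):=\sum_\bn\varphi(\bt+\bn)\e^{-\j\ip{\bomega}{\bt+\bn}}.
\end{align*}
The function $Z(\cdot,\bomega)$ is periodic, with Fourier coefficients $\hat\varphi(\bomega+2\pi\bk)$. For $|\bl|<L$ and almost every $\bt$, the derivative $\partial^\bl_\bomega(\check\mu Z)(\bt,\zv)$ equals $\j^{|\bl|}Q_1[(\cdot-\bt)^\bl](\bt)$. Polynomials are reproduced exactly when this is $1$ for $\bl=\zv$ and $0$ otherwise. In terms of Fourier coefficients, the condition reads
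\begin{align*}
\check\mu(\bomega)\hat\varphi(\bomega+2\pi\bk)=\delta_\zv[\bk]+o(\|\bomega\|^{L-1})\quad\text{as }\bomega\to\zv,\text{ for each }\bk\in\Z.
\end{align*}
This is equivalent to~\eqref{eq:SF} together with $\check\mu\hat\varphi=1+o(\|\bomega\|^{L-1})$.

For interpolation, $1/\check\mu$ is the Fourier transform of $\varphi[\cdot]$, so the last relation is~\eqref{eq:poisson}. For projection, it follows from~\eqref{eq:SF}. Indeed, $\check\mu\hat\varphi=|\hat\varphi|^2/A_\varphi$ and
\begin{align*}
A_\varphi(\bomega)-|\hat\varphi(\bomega)|^2=\norm{Z(\cdot,\bomega)-\hat\varphi(\bomega)}^2_{L_2(\TT)}.
\end{align*}
Since $\varphi\in W_{2,L-1}$, the map $\bomega\mapsto Z(\cdot,\bomega)-\hat\varphi(\bomega)\in L_2(\TT)$ is of class $\mathcal C^{L-1}$. By~\eqref{eq:SF}, its derivatives of order less than $L$ vanish at $\zv$. The displayed quantity is thus $o(\|\bomega\|^{2L-2})$.

(b) Suppose that some monomial $\varpi$ of degree $\nu<L$ is not reproduced, with $\nu$ minimal. Since $Q_1$ commutes with integer shifts, $E:=\varpi-Q_1\varpi$ is periodic, and it is nonzero in $L_1(\TT)$. Hence $\varpi-Q_h\varpi=h^\nu E(\cdot/h)$ has norm at least $ch^\nu$ in $L_1(\BB_1)$ for small $h$.

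Put $f:=\varpi\,\chi(\cdot/4)$. For $\bx\in\BB_1$, the difference $|(\varpi-f)(\bz)|$ vanishes if $\|\bz-\bx\|<1$ and is at most $(2\|\bz-\bx\|)^\nu$ otherwise. Summing over the $O(h^{-d})$ cells $h\bk+h\TT$ that meet $\BB_1$, we get
\begin{align*}
\norm{Q_h(\varpi-f)}_{L_1(\BB_1)}\leq Ch^\nu\iint_{\|\by-\bz\|\geq1/h}\|\by-\bz\|^\nu|\varphi(\bz)|\,\d\bz\,\d|\mu|(\by)=o(h^\nu).
\end{align*}
It follows that $\wn{f-Q_hf}\geq c\norm{f-Q_hf}_{L_1(\BB_1)}\geq ch^\nu$ for small $h$, contrary to the assumption.\qed

\subsection{Proof of Lemma~\ref{lem:poincare}}
Let $R=2^n$. We first show that, for each $g\in H^1_p(\BB_R)$, there is a constant $\gamma$ such that
\begin{align}\label{eq:poincare1}
\norm{\w{\cdot}{-\alpha}(g-\gamma)}_{L_p(\BB_R)}\leq CRG,\qquad G:=\big\|\w{\cdot}{-\alpha}g^{(1)}\big\|_{L_p(\BB_R)}.
\end{align}
For $0\leq\nu\leq n$, let $\gamma_\nu$ be the mean of $g$ on $\BB_{2^\nu}$, and put $\lambda:=\alpha-d/p$. Poincar\'e's inequality on a ball gives
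\begin{align*}
\norm{g-\gamma_\nu}_{L_p(\BB_{2^\nu})}\leq C2^{\nu(1+\alpha)}G,\qquad\text{and so}\qquad|\gamma_\nu-\gamma_{\nu-1}|\leq C2^{\nu(1+\lambda)}G\quad(\nu\geq1).
\end{align*}
Splitting $\BB_R$ into $\BB_1$ and dyadic annuli, we bound the left-hand side of~\eqref{eq:poincare1} by
\begin{align*}
C\sum_{\nu=0}^n2^{-\nu\alpha}\norm{g-\gamma}_{L_p(\BB_{2^\nu})}\leq CRG+C\sum_{\nu=0}^n2^{-\nu\lambda}|\gamma_\nu-\gamma|.
\end{align*}
If $\lambda\geq0$, take $\gamma:=\gamma_0$. Then $|\gamma_\nu-\gamma|\leq C2^{\nu(1+\lambda)}G$, and the last sum is at most $CRG$. If $\lambda<0$, take $\gamma:=\gamma_n$. The last sum is then at most $CG\sum_{k=1}^n2^{k(1+\lambda)}\sum_{\nu=0}^{k-1}2^{-\nu\lambda}\leq CRG$. This proves~\eqref{eq:poincare1}.

We now choose the coefficients of $\varpi$ in order of decreasing degree. Once those of degree above $|\bl|$ are fixed, the coefficient of $\bx^\bl$ adjusts $\partial^\bl(f-\varpi)$ by an arbitrary constant, and no other remaining coefficient affects this derivative. By~\eqref{eq:poincare1}, we can thus arrange that
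\begin{align*}
\big\|\w{\cdot}{-\alpha}(f-\varpi)^{(\nu)}\big\|_{L_p(\BB_R)}\leq CR\,\big\|\w{\cdot}{-\alpha}(f-\varpi)^{(\nu+1)}\big\|_{L_p(\BB_R)},\qquad0\leq\nu<L.
\end{align*}
Since $(f-\varpi)^{(L)}=f^{(L)}$, the lemma follows.\qed

\subsection{Proof of Lemma~\ref{lem:hardy}}
If $m<d/p$, then $\theta=0$ and $\w{\bx}{-\alpha}\leq\|\bx\|^{-m}$, so the claim follows from~\eqref{eq:hardy} with $\lambda=m$.

Let $m=d/p$, so that $L\geq d/p$ and $\alpha\geq d/p$. By mollification, we may assume that $U$ is smooth. Taylor's formula along the rays issuing from $\bx\in\BB_R$, averaged over all directions, gives
\begin{align*}
|U(\bx)|\leq C\int_{\BB_{2R}}\|\by\|^{L-d}\,U^{(L)}(\bx+\by)\,\d\by.
\end{align*}
By Young's inequality, the part of the integral over $\BB_1$ has $L_p$-norm at most $C\|U^{(L)}\|_{L_p}$. By H\"older's inequality, the rest is bounded pointwise by $\|U^{(L)}\|_{L_p}$ times
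\begin{align*}
\big\|\,\|\cdot\|^{L-d}\big\|_{L_{p'}(\BB_{2R}\setminus\BB_1)}\leq CR^{L-d/p}(\log R)^{\theta_2}.
\end{align*}
Hence $\norm{U}_{L_p(\bk+\TT)}\leq CR^{L-m}(\log R)^{\theta_2}\|U^{(L)}\|_{L_p}$ for every $\bk\in\Z$. Finally, since $\alpha\geq d/p$,
\begin{align*}
\wn{U}\leq C\norm{\w{\bk}{-\alpha}}_{\ell_p(\|\bk\|\leq R+\sqrt d)}\,\sup_\bk\norm{U}_{L_p(\bk+\TT)}\leq C(\log R)^{\theta_1}\sup_\bk\norm{U}_{L_p(\bk+\TT)}.
\end{align*}
The last two bounds together prove the lemma.\qed

\end{document}
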